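\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title{\bf Spectral Moon--Moser theorems on Hamilton paths:\\ all orders and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:} Li and Ning determined the largest spectral
radius and signless Laplacian spectral radius of a non-traceable balanced
bipartite graph of order $2n$ and minimum degree at least $k$ when
$n\geq(k+2)^2$, and asked whether a linear bound on $n$ suffices. Hu recently
answered the corresponding question for nearly balanced graphs. We settle the
balanced case for every $n$. We also prove sharp stability versions, for
balanced graphs with $k\geq3$ and for nearly balanced graphs with $k\geq1$.
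The key step is a P\'osa-type degree condition for Hamilton paths in balanced
bipartite graphs.
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns spectral conditions under which a bipartite graph is
\emph{traceable}, that is, has a Hamilton path. Such a graph is either
\emph{balanced}, with sides of equal size, or \emph{nearly balanced}, with
sides whose sizes differ by one. We write $e(G)$, $\delta(G)$, $\rho(G)$ and
$q(G)$ for the number of edges, the minimum degree, the spectral radius and
the signless Laplacian spectral radius of $G$.

Erd\H{o}s \cite{E} found the largest size of a non-Hamiltonian graph with a
given lower bound on the minimum degree, and Moon and Moser \cite{MM} did the
same for balanced bipartite graphs. Li and Ning proved spectral versions for
Hamilton cycles in \cite{LN1}, and for Hamilton paths in bipartite graphs in
\cite{LN2}. The first main results of \cite{LN2} are as follows; the extremal
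graphs are defined in Section 2.

\begin{theorem}[Li and Ning {\cite[Theorems 2.1 and 2.2]{LN2}}]\label{ThLN}
Let $k\geq1$ and $n\geq(k+2)^2$. Among the non-traceable balanced bipartite
graphs of order $2n$ and minimum degree at least $k$, the unique maximizer of
$q$ is $Q_n^k$. The unique maximizer of $\rho$ is $Q_n^k$ if $k\geq2$, and
$R_n^1$ if $k=1$.
\end{theorem}

They proved a similar theorem for nearly balanced graphs with $n\geq(k+1)^2$.
In the same quadratic ranges they recorded stability statements
\cite[Theorems 6.1--6.4]{LN2}, in which a non-traceable graph with
$\rho(G)\geq\sqrt{n(n-k-1)}$ or $q(G)\geq2n-k-1$ is found to be a subgraph of
an extremal graph. Their paper ends with the following question.

\begin{problem}[Li and Ning \cite{LN2}]\label{Pr1}
Do Theorem \ref{ThLN} and its nearly balanced counterpart hold under a lower
bound on $n$ that is linear in $k$?
\end{problem}

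Further spectral conditions for traceable bipartite graphs were given by Yu,
Fang, Fan and Cai \cite{YFFC} and by Liu, Wu and Lai \cite{LWL}; see the
survey \cite{LLF}, which also reports related work of Wei and You. In 2026,
Liu, Ning and Wang \cite{LNW} removed the order restriction from the spectral
version of Erd\H{o}s' theorem. Following their approach, Hu \cite{Hu} treated
Hamilton cycles in balanced bipartite graphs for all $n\geq2k$, and solved the
nearly balanced half of Problem \ref{Pr1}.

\begin{theorem}[Hu \cite{Hu}]\label{ThHu}
Let $k\geq1$ and $n\geq2k+1$. Among the non-traceable nearly balanced
bipartite graphs of order $2n-1$ and minimum degree at least $k$, the graph
$S_n^k$ is the unique maximizer of both $\rho$ and $q$.
\end{theorem}

To our knowledge, the balanced half has remained open. It has an extra
difficulty. A Hamilton path in a nearly balanced graph is equivalent to a
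Hamilton cycle in a balanced graph with one more vertex, and there the closure
method is tight. For Hamilton paths in balanced graphs, the closure only joins
pairs with degree sum at least $n+1$, whereas the nonadjacent pairs across
$Q_n^k$ have degree sum $n-1$. Pairs with degree sum exactly $n$ therefore
need a separate argument. We supply one, and extend Theorem \ref{ThLN} to all
orders.

We then go below the extremal values in Theorems \ref{ThLN} and \ref{ThHu}.

\begin{problem}\label{Pr2}
How large can $\rho(G)$ and $q(G)$ be if $G$ is a non-traceable balanced
(nearly balanced) bipartite graph with $\delta(G)\geq k$ that is not a
subgraph of $Q_n^k$ (of $S_n^k$)?
\end{problem}

We solve Problem \ref{Pr2} for balanced graphs when $k\geq3$ and $n\geq2k+3$,
and for nearly balanced graphs when $k\geq1$ and $n\geq2k+2$. Within these
ranges, this determines exactly the orders for which the four stability
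statements of \cite{LN2} hold.

Section 2 states the results. Sections 3 and 4 contain the spectral and the
structural tools, Section 5 combines them, and Section 6 discusses small
minimum degree.

\section{Main theorems}

\subsection{Notation}

The sides of a bipartite graph are $X$ and $Y$, and for a vertex set $Z$ we
put $Z_X=Z\cap X$ and $Z_Y=Z\cap Y$. \emph{Non-neighbors} of a vertex are
always taken in the opposite side, and a vertex is \emph{full} if it has none.
The relations $G=H$ and $G\subseteq H$ are understood up to isomorphism. The
letter $\lambda$ stands for either $\rho$ or $q$. We use the following graphs.

\begin{itemize}
\item $Q_n^s$ $(1\leq s\leq n-2)$ is $K_{n,n}$ with all edges between $s+1$
vertices of one side and $n-s$ vertices of the other removed. Thus
$Q_n^s=Q_n^{n-1-s}$.
\item $R_n^s=K_{s,s}\cup K_{n-s,n-s}$ $(1\leq s\leq n/2)$.
\item $S_n^s$ $(1\leq s\leq n-2)$ is $K_{n-1,n}$ with all edges between $s$
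vertices of the smaller side and $n-s$ vertices of the larger side removed.
We put $T_n^k=S_n^{n-k-1}$.
\item $D_n^k$ $(n\geq2k+3)$ has vertex set $U\cup L\cup M$. The set $U$
consists of $k$ full vertices in each side, $L$ has $k+1$ vertices in each
side and induces exactly one edge, $M$ induces $K_{n-2k-1,n-2k-1}$, and no
edge joins $L$ to $M$.
\end{itemize}

The first three items agree with the notation of \cite{LN2}. The graphs
$Q_n^s$ and $S_n^s$ are connected and have minimum degree $\min\{s,n-1-s\}$.
Neither is traceable: $Q_n^s$ has no perfect matching, and deleting the
$n-1-s$ full vertices of the smaller side of $S_n^s$ leaves $n-s+1$
components.

\subsection{Main results}

The first two theorems complete the solution of Problem \ref{Pr1}.

\begin{theorem}\label{Thrho}
Let $k\geq1$ and $n\geq2k+1$, and let $G$ be a balanced bipartite graph of
order $2n$ with $\delta(G)\geq k$.\\
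(1) If $k\geq2$ and $\rho(G)\geq\rho(Q_n^k)$, then $G$ is traceable or
$G=Q_n^k$.\\
(2) If $k=1$ and $\rho(G)\geq\rho(R_n^1)=n-1$, then $G$ is traceable, or
$G=R_n^1$, or $n=3$ and $G=Q_3^1$.
\end{theorem}

\begin{theorem}\label{Thq}
Let $k\geq1$ and $n\geq2k+1$, and let $G$ be a balanced bipartite graph of
order $2n$ with $\delta(G)\geq k$. If $q(G)\geq q(Q_n^k)$, then $G$ is
traceable or $G=Q_n^k$.
\end{theorem}

\begin{remark}
No order is left over. By Theorem \ref{ThPosa}, the only non-traceable
balanced bipartite graph with $\delta(G)\geq k$ and $n=2k$ is $R_{2k}^k$, and
there is none with $n<2k$.
\end{remark}

The stability version reads as follows.

\begin{theorem}\label{ThStab}
Let $k\geq3$, $n\geq2k+3$ and $\lambda\in\{\rho,q\}$, and let $G$ be a
balanced bipartite graph of order $2n$ with $\delta(G)\geq k$. If
$\lambda(G)\geq\lambda(Q_n^{k+1})$, then $G$ is traceable, or
$G\subseteq Q_n^k$, or $G=Q_n^{k+1}$.
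\end{theorem}

It replaces the hypothesis $n\geq(k+2)^2$ of
\cite[Theorems 6.1 and 6.2]{LN2} by necessary and sufficient ones.

\begin{theorem}\label{ThRange}
Let $k\geq3$ and $n\geq2k+3$. Consider the non-traceable balanced bipartite
graphs $G$ of order $2n$ with $\delta(G)\geq k$.\\
(1) All those with $\rho(G)\geq\sqrt{n(n-k-1)}$ are subgraphs of $Q_n^k$ if
and only if $n>(k+2)\sqrt{k+1}$.\\
(2) All those with $q(G)\geq2n-k-1$ are subgraphs of $Q_n^k$ if and only if
$n>(k+1)(k+4)/2$.
\end{theorem}

For nearly balanced graphs, the next two theorems strengthen Theorem
\ref{ThHu} and \cite[Theorems 6.3 and 6.4]{LN2} in the same way.

\begin{theorem}\label{ThNStab}
Let $k\geq1$ and $n\geq2k+2$, and let $G$ be a nearly balanced bipartite graph
of order $2n-1$ with $\delta(G)\geq k$.\\
(1) If $\rho(G)\geq\rho(T_n^k)$, then $G$ is traceable, or $G\subseteq S_n^k$,
or $G=T_n^k$.\\
(2) If $q(G)\geq q(S_n^{k+1})$, then $G$ is traceable, or $G\subseteq S_n^k$,
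or $G=S_n^{k+1}$.
\end{theorem}

\begin{theorem}\label{ThNRange}
Let $k\geq1$ and $n\geq2k+2$. Consider the non-traceable nearly balanced
bipartite graphs $G$ of order $2n-1$ with $\delta(G)\geq k$.\\
(1) All those with $\rho(G)\geq\sqrt{n(n-k-1)}$ are subgraphs of $S_n^k$ if
and only if $n(n-k-1)>k(k+1)^2$.\\
(2) All those with $q(G)\geq2n-k-1$ are subgraphs of $S_n^k$ if and only if
$n>k+(k+1)^2/2$.
\end{theorem}

\section{Spectral inequalities}

Put $F(a,b)=2ab$ if $\lambda=\rho$, and $F(a,b)=(a+b)^2$ if $\lambda=q$. Then
$\lambda(G)$ is the maximum of $\sum_{vw\in E(G)}F(f_v,f_w)$ over unit vectors
$f$, and $F$ is strictly increasing in each variable when both are positive.
By the Perron--Frobenius theorem, a proper subgraph of a connected graph has
strictly smaller $\lambda$. We also use the standard bound
$\rho(G)^2\leq e(G)$ for bipartite graphs (see \cite{BFP}).

The plan of compressing the neighborhoods of a set of low-degree vertices and
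then comparing the resulting graphs is taken from \cite{LNW,Hu}. Our first
lemma is a version of \cite[Lemma 2.3]{Hu} with the case of equality; for
$\rho$ the idea goes back to \cite{BFP}.

\begin{lemma}\label{LeCompress}
Let $G$ be a bipartite graph, let $\emptyset\neq A\subsetneq X$, and suppose
that all vertices of $A$ have degree at most $d$, where $1\leq d<|Y|$. Let $K$
be the bipartite graph on $X\cup Y$ in which the vertices of $X\setminus A$
are full and all vertices of $A$ have the same neighborhood $B$, with $|B|=d$.
Then $\lambda(G)\leq\lambda(K)$, with equality only if $G=K$.
\end{lemma}

\begin{proof}
Add edges until the vertices of $X\setminus A$ are full and those of $A$ have
degree $d$. The result is connected, so $\lambda$ increases strictly if an
edge was added. We may thus assume that $G$ already has this form. Let $f$ be
its positive unit eigenvector for $\lambda(G)$, and let $B$ consist of $d$
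vertices of $Y$ with the largest entries. Then
\[
\lambda(K)\geq\sum_{vw\in E(K)}F(f_v,f_w)\geq\sum_{vw\in E(G)}F(f_v,f_w)
=\lambda(G).
\]
If equality holds, then $f$ is also the Perron vector of $K$. In $K$, the
neighborhood of a vertex of $B$ properly contains that of a vertex of
$Y\setminus B$, so the eigenvalue equations show that $f$ is strictly larger
on $B$ than on $Y\setminus B$. Equality in the second inequality now forces
$N_G(x)=B$ for all $x\in A$.
\end{proof}

\begin{lemma}\label{LePoly}
Let $1\leq s\leq n-2$ and $p=s(n-1-s)$. Then $\rho(Q_n^s)^2$, $q(Q_n^s)$ and
$\rho(S_n^s)^2$ are, respectively, the larger roots of
\begin{align*}
\varphi_s(t)&=t^2-(n^2-n-p)t+p(p+n),\\
\psi_s(t)&=t^2-(2n-1)t+2p,\\
\chi_s(t)&=t^2-(n^2-n-p-s)t+p(p+s).
\end{align*}
Moreover, $n<q(S_n^s)<2n-1$, and for $t\geq n$ the number $t-q(S_n^s)$ has the
same sign as
\[
g_s(t)=t(t-n+1)(t-2n+1)+s(2n-1)(t-n+1)-s^2(2t-2n+1).
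\]
\end{lemma}

\begin{proof}
For the graph $K$ of Lemma \ref{LeCompress}, the partition into
$A,B,X\setminus A,Y\setminus B$ is equitable. Let these sets have sizes
$a,d,a',d'$. The quotients of the adjacency and signless Laplacian matrices
are
\[
\begin{pmatrix}0&d&0&0\\a&0&a'&0\\0&d&0&d'\\0&0&a'&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}d&d&0&0\\a&a+a'&a'&0\\0&d&d+d'&d'\\0&0&a'&a'\end{pmatrix}.
\]
Here $(d,a',d')=(s,n-1-s,n-s)$, with $a=s+1$ for $Q_n^s$ and $a=s$ for
$S_n^s$. The first matrix has characteristic polynomial $t^4-e(K)t^2+aa'dd'$,
which gives $\varphi_s$ and $\chi_s$. The second has characteristic polynomial
$t(t-n)\psi_s(t)$ for $Q_n^s$ and $tg_s(t)$ for $S_n^s$. Since $\psi_s(n)<0$,
the claim on $q(Q_n^s)$ follows.

Finally, $g_s(n)=-(n-s)(n-s-1)<0$, so $g_s$ has one or three roots greater
than $n$, counted with multiplicity. Its roots sum to $3n-2$, so there is only
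one. This root is less than $2n-1$, because $g_s(2n-1)=(2n-1)s(n-s)>0$.
\end{proof}

\begin{lemma}\label{LeMono}
Let $k\geq1$.\\
(1) If $k<s<n-k-1$, then $\lambda(Q_n^s)<\lambda(Q_n^k)$.\\
(2) If $k+1\leq s<n-k-1$, then $\rho(S_n^s)<\rho(T_n^k)$.\\
(3) If $k+1<s\leq n-k-1$, then $q(S_n^s)<q(S_n^{k+1})$.
\end{lemma}

\begin{proof}
In (1) and (2) we have $p>k(n-k-1)$ and $p+s=s(n-s)\geq(k+1)(n-k-1)$. Hence
$\varphi_s>\varphi_k$, $\psi_s>\psi_k$ and $\chi_s>\chi_{n-k-1}$ on
$(0,\infty)$, and both statements follow. In (3) we have $s+k+1\leq n$, so for
$n<t<2n-1$,
\begin{align*}
g_s(t)-g_{k+1}(t)&=(s-k-1)\bigl[(2n-1)(t-n+1)-(s+k+1)(2t-2n+1)\bigr]\\
&\geq(s-k-1)(2n-1-t)>0.
\end{align*}
Now take $t=q(S_n^{k+1})$.
\end{proof}

Since $Q_n^s$ properly contains $K_{n,n-s-1}$, and the components of $R_n^s$
are regular,
\begin{equation}\label{EqBasic}
\rho(Q_n^s)^2>n(n-s-1),\quad q(Q_n^s)>2n-s-1,\quad
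q(R_n^s)=2\rho(R_n^s)=2(n-s).
\end{equation}

\begin{lemma}\label{LeRD}
If $k\geq3$ and $n\geq2k+3$, then $\lambda(R_n^k)$, $\lambda(R_n^{k+1})$ and
$\lambda(D_n^k)$ are all less than $\lambda(Q_n^{k+1})$.
\end{lemma}

\begin{proof}
We have $n(k-2)\geq(2k+3)(k-2)\geq k^2$, which gives $(n-k)^2\leq n(n-k-2)$.
Also $2(n-k)\leq2n-k-2$. So (\ref{EqBasic}) settles the first two graphs.

Let $D=D_n^k$, so that $e(D)=(n-k-1)^2+2k(k+1)+1$. If $n\geq3k+5$, then
$\rho(D)^2\leq e(D)\leq n(n-k-2)<\rho(Q_n^{k+1})^2$. If $n\leq3k+4$, then
$e(D)\leq6k^2+14k+10\leq k^2(k+1)^2$. Thus when $\lambda=\rho$ we may assume
that $\rho(D)\leq k(k+1)$.

Put $m=n-2k-1\geq2$. By symmetry, the Perron vector of $D$ takes one value
$f_U$ on $U$, and one value $f_j$ on the vertices of degree $j$ in $D-U$, for
$j\in\{0,1,m\}$. The eigenvalue equations are $(\rho(D)-j)f_j=kf_U$ or
$(q(D)-k-2j)f_j=kf_U$, so $f_0<f_1<f_m$. We claim that
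\begin{equation}\label{EqGain}
(k+1)F(f_0,f_m)\geq F(f_m,f_m).
\end{equation}
For $\lambda=q$ this holds because $k+1\geq4$. For $\lambda=\rho$ it holds
because $(k+1)f_0=k(k+1)f_U/\rho(D)\geq f_U\geq f_m$.

Let $xy$ be the edge inside $L$, with $x\in X$, and fix $x^*\in M_X$ and
$y^*\in M_Y$. Form $D'$ from $D$ as follows: replace $xy$ by $xy^*$, delete
the $m-1$ edges from $x^*$ to $M_Y\setminus\{y^*\}$, and add the $(m-1)(k+1)$
edges between $M_X\setminus\{x^*\}$ and $L_Y$. By (\ref{EqGain}) and
$f_0<f_1<f_m$, we get $\lambda(D')\geq\lambda(D)$. In $D'$, the $k+2$ vertices
of $L_X\cup\{x^*\}$ have all their neighbors in $U_Y\cup\{y^*\}$, and some of
them have degree $k$. So $D'$ is a proper subgraph of $Q_n^{k+1}$.
\end{proof}

\section{Structural lemmas}

We need two classical results.

\begin{theorem}[Moon and Moser \cite{MM}]\label{ThMM}
A balanced bipartite graph of order $2n\geq4$ with minimum degree greater than
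$n/2$ is Hamiltonian.
\end{theorem}

\begin{theorem}[Bondy and Chv\'atal \cite{BC}]\label{ThBC}
Let $G$ be a balanced bipartite graph of order $2n$, and let $x\in X$ and
$y\in Y$ be nonadjacent with $d(x)+d(y)\geq n+1$. If $G+xy$ is Hamiltonian,
then so is $G$.
\end{theorem}

Until Lemma \ref{LeNearly}, $G$ denotes a balanced bipartite graph of order
$2n$. We call $G$ \emph{$s$-deficient} if one of its sides contains $s+1$
vertices of degree at most $s$. This property passes to spanning subgraphs.
Note that $Q_n^s$ is $s$-deficient and $R_n^s$ is $(n-s)$-deficient.

\begin{lemma}\label{LeHall}
Let $\delta(G)\geq k\geq1$. If $G$ has no perfect matching, then
$G\subseteq Q_n^s$ for some $k\leq s\leq n-k-1$. If $G$ has a perfect matching
and is disconnected, then $G\subseteq R_n^s$ for some $k\leq s\leq n/2$.
\end{lemma}

\begin{proof}
In the first case, Hall's theorem gives $Z\subseteq X$ with $s:=|N(Z)|<|Z|$.
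The degrees in $Z$ and in $Y\setminus N(Z)$ show that $s\geq k$ and
$n-s-1\geq k$, and $G\subseteq Q_n^s$. In the second case every component is
balanced, and we take a smallest one.
\end{proof}

For $x\in X$ and $y\in Y$, an \emph{$(x,y)$-split} is a pair of disjoint paths
$P_x,P_y$ that start at $x,y$, respectively, and cover $V(G)$. Its \emph{list}
is the sequence obtained by reading $P_y$ backwards and then $P_x$ forwards. A
non-traceable $G$ is \emph{maximal} if adding any edge between $X$ and $Y$
makes it traceable. In that case every nonadjacent pair $x\in X$, $y\in Y$ has
a split.

The next lemma is the usual crossing argument, with a record of the equality
case. The inequality corresponds to the closure lemma \cite[Lemma 3]{LN2}. For
Hamilton cycles, the graphs in which \emph{all} nonadjacent pairs have degree
sum at least $n$ were studied in \cite{FJP}; here we work with a single pair.

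\begin{lemma}\label{LeSplit}
If $G$ is non-traceable and has an $(x,y)$-split, then $d(x)+d(y)\leq n$. If
equality holds, then both paths have even order, so the list has the form
$x_1y_1\ldots x_ny_n$ with $x_i\in X$, $y_i\in Y$, $y=y_j$ and $x=x_{j+1}$.
Moreover, in that case
\begin{equation}\label{EqCross}
xy_i\in E(G)\iff yx_i\notin E(G)\qquad(1\leq i\leq n).
\end{equation}
\end{lemma}

\begin{proof}
Let the list be $v_1\ldots v_{2n}$, with $y=v_h$ and $x=v_{h+1}$. Suppose
$xv_i\in E(G)$. As $G$ is non-traceable, $i\neq1,h$. Also
$yv_{i-1}\notin E(G)$, since otherwise
\[
v_1\ldots v_{i-1}v_hv_{h-1}\ldots v_iv_{h+1}\ldots v_{2n}\quad\text{or}\quad
v_1\ldots v_hv_{i-1}v_{i-2}\ldots v_{h+1}v_i\ldots v_{2n}
\]
is a Hamilton path, according as $i<h$ or $i>h$. Thus $v_i\mapsto v_{i-1}$ is
an injection from $N(x)$ to $X\setminus N(y)$, and $d(x)+d(y)\leq n$. If the
paths have odd order, then $v_{2n}$ lies in $X\setminus N(y)$ and is not in
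the image. So equality implies that the orders are even and that the map is a
bijection, which is (\ref{EqCross}).
\end{proof}

The following lemma is the main tool. It uses P\'osa's rotations \cite{P}.

\begin{lemma}\label{LeKey}
Let $G$ be connected and non-traceable, with $\delta(G)\geq k\geq1$. Consider
an $(x,y)$-split with $d(x)+d(y)=n$, labeled as in Lemma \ref{LeSplit}. Put
$A=X\setminus N(y)$, and let $c\geq1$ be the largest integer with
$x_{j+1},\ldots,x_{j+c}\in A$.\\
(1) For some $\alpha$ with $k\leq\alpha\leq n-k-c$, the set
$X\setminus\{x_{j+1},\ldots,x_{j+c}\}$ contains $\alpha$ vertices of degree at
most $\alpha$.\\
(2) If $c=1$, then $x$ is the only neighbor of $y_{j+1}$ in $A$.
\end{lemma}

\begin{proof}
Let $C=\{x_i,y_i:j<i\leq j+c\}$ and $H=G-C$. By (\ref{EqCross}),
$xy_{j+c}\in E(G)$, so $G[C]$ is an edge or has a Hamilton cycle. By the
choice of $c$, the graph $H$ has the Hamilton path
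\[
P=x_1y_1\ldots x_jy_j\,x_{j+c+1}y_{j+c+1}\ldots x_ny_n,
\]
which ends at $y_j$ if $j+c=n$. Since $G$ is non-traceable, no end of a
Hamilton path of $H$ has a neighbor in $C$. It follows that the two ends of
such a path are never adjacent. Indeed, otherwise every vertex of $H$ would be
an end of a Hamilton path of $H$, and $G$ would be disconnected.

Let $v$ be the end of $P$ in $Y$, and let $W\subseteq X\setminus C$ be the set
of vertices joined to $v$ by a Hamilton path of $H$. Choose $w\in W$ of
largest degree, say $\alpha\geq k$, and a Hamilton path of $H$ from $w$ to
$v$. Every neighbor $z$ of $w$ lies on this path. Its predecessor $z^-$
belongs to $W$, as we see by replacing the edge $z^-z$ with $wz$. Hence
$|W|\geq\alpha$. As $v$ has no neighbor in $W\cup C$, we get
$k\leq d(v)\leq n-\alpha-c$. This proves (1).

Suppose that $c=1$ and that $y_{j+1}$ is adjacent to $x_i\in A\setminus\{x\}$.
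By (\ref{EqCross}), $xy_i\in E(G)$. Replacing the edge $x_iy_i$ of $P$ by
$x_iy_{j+1}xy_i$ gives a Hamilton path of $G$. This contradiction proves (2).
\end{proof}

We can now prove the P\'osa-type condition.

\begin{theorem}\label{ThPosa}
Let $G$ be a non-traceable balanced bipartite graph of order $2n$ with
$\delta(G)\geq k\geq1$. Then $G$ is $s$-deficient for some
$k\leq s\leq n-k-1$, or $n\geq2k$ and $G\subseteq R_n^k$.
\end{theorem}

\begin{proof}
We may assume that $G$ is maximal. If $G$ is disconnected, the result follows
from Lemma \ref{LeHall}, because $k\leq n-s\leq n-k-1$ when $k<s\leq n/2$. So
let $G$ be connected, and let $x$ be a vertex of minimum degree $\delta$, say
$x\in X$. It has $n-\delta\geq1$ non-neighbors.

If all of them have degree at most $s=n-\delta-1$, then $k\leq s\leq n-k-1$
and $G$ is $s$-deficient. Otherwise some non-neighbor $y$ has
$d(x)+d(y)\geq n$, and equality holds by Lemma \ref{LeSplit}. Lemma
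\ref{LeKey}(1) gives $\alpha$ vertices of $X\setminus\{x\}$ of degree at most
$\alpha$, where $k\leq\alpha\leq n-k-1$. Since $x$ has minimum degree,
$d(x)\leq\alpha$ as well. Thus $G$ is $\alpha$-deficient.
\end{proof}

For stability we must also exclude the two extreme values of $s$.

\begin{theorem}\label{ThStruct}
Let $k\geq3$ and $n\geq2k+3$, and let $G$ be a non-traceable balanced
bipartite graph of order $2n$ with $\delta(G)\geq k$. Then $G$ is
$s$-deficient for some $k+1\leq s\leq n-k-2$, or $G$ is a subgraph of one of
$Q_n^k$, $R_n^k$, $R_n^{k+1}$ and $D_n^k$.
\end{theorem}

\begin{proof}
Suppose that $G$ is a counterexample. We may take it to be maximal. Then
\begin{equation}\label{EqP}
\text{each side has at most $s$ vertices of degree at most $s$}
\quad(k+1\leq s\leq n-k-2).
\end{equation}
By Lemma \ref{LeHall}, $G$ has a perfect matching and is connected. By Theorem
\ref{ThPosa} applied with $k+1$, we have $\delta(G)=k$. By Lemma
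\ref{LeSplit}, the $t$ non-neighbors of a vertex of degree $n-t$ have degree
at most $t$; we use this repeatedly.

\medskip\noindent{\bf Claim 1.} \emph{For $s\in\{k,k+1\}$, there is no vertex
of degree $n-s$ whose non-neighbors all have degree $s$.}

Suppose that $y\in Y$ is such a vertex, and let $A=X\setminus N(y)$. Lemma
\ref{LeKey} applies to every $(x,y)$-split with $x\in A$. If $c\geq2$ for such
a split, then $X$ has $\alpha+2$ vertices of degree at most
$\max\{\alpha,k+1\}$, where $k\leq\alpha\leq n-k-2$. This contradicts
(\ref{EqP}). So $c=1$, and Lemma \ref{LeKey}(2) gives:
\begin{quote}
$(*)$ in every $(x,y)$-split with $x\in A$, the second vertex of $P_x$ has no
neighbor in $A\setminus\{x\}$.
\end{quote}
Fix one such split, labeled as in Lemma \ref{LeSplit}. If $x_i\in A$ with
$i\leq j$, then $i<j$, and by (\ref{EqCross}) the paths
\[
x_iy_{i-1}x_{i-1}\ldots x_1\quad\text{and}\quad
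y_jx_j\ldots x_{i+1}y_i\,x_{j+1}y_{j+1}\ldots x_ny_n
\]
form an $(x_i,y)$-split. They have odd order, although $d(x_i)+d(y)=n$,
contrary to Lemma \ref{LeSplit}. Hence $A\subseteq V(P_x)$. Since $|A|\geq3$,
there are $x_a,x_b\in A$ with $j+1<a<b$. For $i\in\{a,b\}$, the path
\[
x_iy_{i-1}x_{i-1}\ldots y_{j+1}x_{j+1}\,y_ix_{i+1}\ldots y_n
\]
exists by (\ref{EqCross}), and forms an $(x_i,y)$-split with $P_y$. Taking
$i=a$ and applying $(*)$, we get $x_by_{a-1}\notin E(G)$. In the split for
$i=b$, however, the vertex $x_a\in A$ is followed by $y_{a-1}$. So
(\ref{EqCross}) for that split gives $x_by_{a-1}\in E(G)$. This proves
Claim 1.

\medskip
Let $U$ be the set of full vertices, $L$ the set of vertices of degree at most
$k+1$, and $M=V(G)\setminus(U\cup L)$. By (\ref{EqP}), $|L_X|,|L_Y|\leq k+1$.
Since $\delta(G)=k$, a vertex of degree greater than $n-k$ is full, and by
Claim 1 no vertex has degree $n-k$. So all degrees in $M$ lie between $k+2$
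and $n-k-1$.

\medskip\noindent{\bf Claim 2.} \emph{No edge joins $L$ to $M$.}

A vertex of $M$, say in $Y$, has degree $n-t$ with $k+1\leq t\leq n-k-2$. By
(\ref{EqP}), its $t$ non-neighbors are all the vertices of $X$ of degree at
most $t$. They include $L_X$.

\medskip\noindent{\bf Claim 3.} \emph{We have $|L_X|=|L_Y|=k+1$ and
$|U_X|=|U_Y|=u$ for some $1\leq u\leq k$, and $G[L]$ has an edge.}

We first observe that if $|U_Y|\leq k$, then $|L_X|=k+1$ and $L_X$ contains a
vertex of degree $k$. Indeed, $Y$ then has at least $n-k$ vertices of degree
at most $n-k-1$. By (\ref{EqP}) with $s=n-k-2$, one of them has degree exactly
$n-k-1$. Its $k+1$ non-neighbors lie in $L_X$, and by Claim 1 one of them has
degree $k$.

By symmetry, assume that $X$ has a vertex of degree $k$. Then $|U_Y|\leq k$,
and the observation applies. As $G$ has a perfect matching, $L_X$ has a
neighbor outside $U_Y$. This neighbor lies in $L_Y$ by Claim 2, and it is also
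adjacent to all of $U_X$. Hence $|U_X|\leq k$, and the observation applies
with the sides exchanged. Counting the edges of $G[L]$ from both sides gives
\[
\sum_{x\in L_X}d(x)-(k+1)|U_Y|=\sum_{y\in L_Y}d(y)-(k+1)|U_X|.
\]
Both sums lie between $k(k+1)$ and $k(k+1)+k$, so $|U_X|=|U_Y|$. Finally,
$M\neq\emptyset$ because $n\geq2k+3$, so $U\neq\emptyset$ by Claim 2 and
connectivity.

\medskip\noindent{\bf Claim 4.} \emph{$G[M]$ is traceable.}

The graph $G[M]$ has $n-k-1-u$ vertices in each side, and minimum degree at
least $k+2-u\geq2$. Suppose it is not traceable, and apply Theorem
\ref{ThPosa} with $1$ in place of $k$. The second alternative there would give
a vertex of degree at most $1$, so $G[M]$ is $r$-deficient for some
$r\leq n-k-3-u$. The $r+1$ vertices so obtained have degree at most $r+u$ in
$G$, so $k+2\leq r+u\leq n-k-3$. Together with the $k+1$ vertices of $L$ in
the same side, they contradict (\ref{EqP}) for $s=r+u$.

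\medskip\noindent{\bf Claim 5.} \emph{The vertices of $G[L]$ can be
partitioned into $2u$ paths.}

Single vertices count as paths. As $|L|>2u$ and paths can be cut, it suffices
to find a partition into at most $2u$ paths. Every degree in $G[L]$ is $k-u$
or $k-u+1$.

If $u\leq k-2$, then $G[L\cup U]$ has minimum degree at least $k$ and
$k+1+u\leq2k-1$ vertices in each side. It has a Hamilton cycle by Theorem
\ref{ThMM}, and we delete $U$ from this cycle. If $u=k-1$, then $G[L]$ has at
most $k+1\leq2u$ components, each a path or a cycle. If $u=k$, then the edges
of $G[L]$ form a nonempty matching. There are at least two of them, since
$G\not\subseteq D_n^k$, so $G[L]$ has at most $2k$ components. This proves
Claim 5.

\medskip
By Claims 4 and 5, the vertices of $G-U$ can be partitioned into $2u+1$ paths.
Suppose that $i$ of them have both ends in $X$. Since $G-U$ is balanced, $i$
of them have both ends in $Y$, and the other $2(u-i)+1$ have one end in each
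side. Arrange the paths in a row. First come those with both ends in $X$. Next
come the mixed paths, directed alternately from $X$ to $Y$ and from $Y$ to
$X$. Last come those with both ends in $Y$. Of the $2u$ gaps, exactly $u$ lie
between two vertices of $X$, and exactly $u$ between two vertices of $Y$.
Filling them with the vertices of $U_Y$ and $U_X$, respectively, gives a
Hamilton path of $G$, a contradiction.
\end{proof}

In the nearly balanced case, the reduction to Hamilton cycles used in
\cite{LN2,Hu} is enough.

\begin{lemma}\label{LeNearly}
Let $k\geq1$ and $n\geq2k+2$, and let $G$ be a non-traceable bipartite graph
with $|X|=n-1$, $|Y|=n$ and $\delta(G)\geq k$. Then $G\subseteq S_n^k$, or $X$
contains $s$ vertices of degree at most $s$ for some $k+1\leq s\leq n-k-1$.
\end{lemma}

\begin{proof}
Assume that the second alternative fails. Add a new vertex adjacent to all of
$Y$; the result is balanced and non-Hamiltonian. By Theorem \ref{ThBC}, we can
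add edges to obtain a non-Hamiltonian bipartite graph $H$ in which nonadjacent
vertices in opposite sides have degree sum at most $n$.

Let $y\in Y$ have degree $n-t<n$ in $H$. Its $t$ non-neighbors lie in $X$ and
have degree at most $t$, so $t\geq k$. Also $t\leq n-k-1$, since
$d_H(y)\geq k+1$. Our assumption forces $t=k$. It also shows, with $s=k+1$,
that $X$ has at most $k$ vertices of degree $k$. Hence all non-full vertices
of $Y$ in $H$ have the same $k$ non-neighbors. Such vertices exist, as $H$ is
not complete. Their non-neighbors have degree $k$ in $H$, so there are $n-k$
non-full vertices in $Y$. Therefore $G\subseteq S_n^k$.
\end{proof}

\section{Proofs}

Recall that $Q_n^k=Q_n^{n-k-1}$. Lemmas \ref{LeCompress} and \ref{LeMono}(1)
therefore give the following, for every $k\geq1$.
\begin{quote}
$(\dagger)$ If a balanced bipartite graph $G$ of order $2n$ is $s$-deficient
for some $k\leq s\leq n-k-1$, then $\lambda(G)\leq\lambda(Q_n^k)$, with
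equality only if $G=Q_n^k$.
\end{quote}

\noindent\textbf{Proof of Theorem \ref{Thrho}.}
Let $G$ be non-traceable. By Theorem \ref{ThPosa}, either $(\dagger)$ applies
or $G\subseteq R_n^k$. If $k\geq2$, then $n(k-1)\geq k^2$, so by
(\ref{EqBasic}),
\[
\rho(R_n^k)^2=(n-k)^2\leq n(n-k-1)<\rho(Q_n^k)^2.
\]
Hence $(\dagger)$ applies, and $G=Q_n^k$.

Let $k=1$. If $G\subseteq R_n^1$, then $\rho(G)\geq n-1$ and $\delta(G)\geq1$
force $G=R_n^1$. Otherwise $(\dagger)$ applies. The number $(n-1)^2$ exceeds
the mean of the roots of $\varphi_1$, and $\varphi_1((n-1)^2)=(n-1)(n-3)$. So
$\rho(Q_n^1)\leq n-1$, with equality only for $n=3$ (as in
\cite[Lemma 2]{LN2}). Thus $n=3$ and $G=Q_3^1$. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{Thq}.}
By (\ref{EqBasic}), $q(R_n^k)=2n-2k\leq2n-k-1<q(Q_n^k)$, so
$G\not\subseteq R_n^k$. If $G$ is non-traceable, then Theorem \ref{ThPosa} and
$(\dagger)$ give $G=Q_n^k$. \hfill$\Box$

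\bigskip\noindent\textbf{Proof of Theorem \ref{ThStab}.}
Let $G$ be non-traceable with $G\not\subseteq Q_n^k$. By Lemma \ref{LeRD}, $G$
is not a subgraph of $R_n^k$, $R_n^{k+1}$ or $D_n^k$. By Theorem
\ref{ThStruct}, it is $s$-deficient for some $k+1\leq s\leq n-k-2$. Now
$(\dagger)$, with $k+1$ in place of $k$, gives $G=Q_n^{k+1}$. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{ThRange}.}
The graph $Q_n^{k+1}$ is non-traceable. It has minimum degree $k+1$, so it is
not a subgraph of $Q_n^k$. By Theorem \ref{ThStab}, the containments in (1)
and (2) therefore hold exactly when $\rho(Q_n^{k+1})^2<n(n-k-1)$ and
$q(Q_n^{k+1})<2n-k-1$, respectively. Substitution gives
\begin{align*}
\varphi_{k+1}\bigl(n(n-k-1)\bigr)&=(n-k-1)\bigl(n^2-(k+1)(k+2)^2\bigr),\\
\psi_{k+1}(2n-k-1)&=2n-(k+1)(k+4).
\end{align*}
Each argument exceeds the mean of the two roots, since $n(n-k-1)\geq n^2/2$
and $2n-k-1>n$. So it exceeds the larger root exactly when the displayed value
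is positive. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{ThNStab}.}
Let $G$ be non-traceable with $G\not\subseteq S_n^k$. By Lemmas \ref{LeNearly}
and \ref{LeCompress}, there is $s$ with $k+1\leq s\leq n-k-1$ such that
$\lambda(G)\leq\lambda(S_n^s)$, with equality only if $G=S_n^s$. Parts (2) and
(3) of Lemma \ref{LeMono} now give $G=T_n^k$ in case (1) and $G=S_n^{k+1}$ in
case (2). \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{ThNRange}.}
The graphs $T_n^k$ and $S_n^{k+1}$ are connected and non-traceable, with
minimum degree at least $k$. All degrees in their smaller sides exceed $k$, so
neither is a subgraph of $S_n^k$. By Theorem \ref{ThNStab}, the containments
in (1) and (2) hold exactly when $\rho(T_n^k)^2<n(n-k-1)$ and
$q(S_n^{k+1})<2n-k-1$, respectively. We have
\begin{align*}
\chi_{n-k-1}\bigl(n(n-k-1)\bigr)&=(n-k-1)\bigl(n(n-k-1)-k(k+1)^2\bigr),\\
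g_{k+1}(2n-k-1)&=(n-k-1)\bigl(2n-2k-(k+1)^2\bigr).
\end{align*}
Again $n(n-k-1)\geq n^2/2$ and $2n-k-1>n$, so Lemma \ref{LePoly} completes the
proof. \hfill$\Box$

\section{Concluding remarks}

Theorem \ref{ThPosa} also gives the edge version of our main result. An
$s$-deficient graph misses at least $(s+1)(n-s)$ edges of $K_{n,n}$, and
$R_n^k$ misses $2k(n-k)$. For $k\leq s\leq n-k-1$, both numbers are at least
$(k+1)(n-k)$. This proves the following bound, which $Q_n^k$ attains.

\begin{theorem}
Let $k\geq1$ and $n\geq2k+1$. A non-traceable balanced bipartite graph of
order $2n$ and minimum degree at least $k$ has at most $n(n-k-1)+k(k+1)$
edges.
\end{theorem}

The hypothesis $k\geq3$ cannot be dropped from Theorem \ref{ThStab}. For $k=2$
and $n\geq11$ we have $\varphi_3((n-2)^2)=4(n^2-13n+28)>0$, so
$\rho(R_n^2)>\rho(Q_n^3)$. Yet $R_n^2\not\subseteq Q_n^2$, since $R_n^2$ has a
perfect matching.

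For $k=1$, besides $R_n^1$, there is the graph obtained from $K_{n-2,n}$ by
attaching pendant vertices to two distinct vertices of the larger side. It is
non-traceable, since its two pendant vertices lie in the same side. It has as
many edges as $Q_n^1$ and $R_n^1$, and is isomorphic to neither. It should
thus be added to the exceptions for $k=1$ in
\cite[Lemma 5, Theorems 6.1 and 6.2]{LN2}; our proofs do not use those
statements. We leave open the balanced case of Problem \ref{Pr2} for
$k\leq2$.

\begin{thebibliography}{99}

\bibitem{BFP} A. Bhattacharya, S. Friedland and U.N. Peled, On the first
eigenvalue of bipartite graphs, \emph{Electron. J. Combin.} 15 (2008), R144.

\bibitem{BC} J.A. Bondy and V. Chv\'atal, A method in graph theory,
\emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{E} P. Erd\H{o}s, Remarks on a paper of P\'osa, \emph{Magyar Tud.
Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 227--229.

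\bibitem{FJP} M. Ferrara, M. Jacobson and J. Powell, Characterizing degree-sum
maximal nonhamiltonian bipartite graphs, \emph{Discrete Math.} 312 (2012),
459--461.

\bibitem{Hu} Y. Hu, Sharp spectral Moon--Moser-type theorems in the linear
range via feasible graph parameters, arXiv:2607.07064.

\bibitem{LN1} B. Li and B. Ning, Spectral analogues of Erd\H{o}s' and
Moon--Moser's theorems on Hamilton cycles, \emph{Linear Multilinear Algebra}
64 (2016), 2252--2269.

\bibitem{LN2} B. Li and B. Ning, Spectral analogues of Moon--Moser's theorem
on Hamilton paths in bipartite graphs, \emph{Linear Algebra Appl.} 515 (2017),
180--195; arXiv:1601.06890.

\bibitem{LLF} Y. Li, W. Liu and L. Feng, A survey on spectral conditions for
some extremal graph problems, arXiv:2111.03309.

\bibitem{LWL} M. Liu, Y. Wu and H.-J. Lai, Unified spectral Hamiltonian
results of balanced bipartite graphs and complementary graphs, \emph{Graphs
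Combin.} (2020), doi:10.1007/s00373-020-02200-w.

\bibitem{LNW} X. Liu, B. Ning and T. Wang, Extensions of Erd\H{o}s's 1962
theorem on non-Hamiltonian graphs, arXiv:2604.01068.

\bibitem{MM} J. Moon and L. Moser, On Hamiltonian bipartite graphs,
\emph{Israel J. Math.} 1 (1963), 163--165.

\bibitem{P} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete
Math.} 14 (1976), 359--364.

\bibitem{YFFC} G. Yu, Y. Fang, Y. Fan and G. Cai, Spectral radius and
Hamiltonicity of graphs, arXiv:1705.01683.

\end{thebibliography}

\end{document}
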